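\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

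\begin{document}

\title[The triangle map and the failure of Lagrange's Theorem]{A positivity property of the slow triangle map and the failure of Lagrange's Theorem in every degree $n\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hermite's problem for the \emph{triangle map} in dimension $d\ge 3$, an ergodic and almost everywhere convergent continued fraction algorithm. Let $n=d+1$. We prove that in every real number field of degree $n$ the bases with an eventually periodic expansion have density zero, with a power saving. We also prove that the expansion of $(\alpha,\alpha^2,\dots,\alpha^d)$ is not eventually periodic for a set of density one of the algebraic numbers $\alpha\in(0,1)$ of degree $n$, and that it is never eventually periodic if $\alpha$ has degree $n$ and $\alpha^n$ is rational. The results come from the fact that, in suitable coordinates, all the minors of odd order of the local inverses of the slow triangle map are non-negative. This forces the algebraic conjugates of a periodic point to satisfy a convexity condition at each step of the algorithm. The planar case $d=2$ remains open.
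\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the theorems of Euler and Lagrange, the regular continued fraction detects quadratic irrationals: they are the numbers whose digits eventually repeat. Hermite's request for a similar description of the algebraic numbers of higher degree is at the origin of the theory of multidimensional continued fractions (see \cite{bernstein,schw-book}). For the usual algorithms in dimension $d$ the analogue of Euler's Theorem is easy, since a periodic point is an eigenvector of an integer matrix. The analogue of Lagrange's Theorem would state that $(x_1,\dots,x_d)$ has an eventually periodic expansion whenever $1,x_1,\dots,x_d$ is a basis of a real number field.

For the classical algorithms this is a long-standing problem (see \emph{e.g.} the discussion in \cite{panti}). Many periodic families are known, notably among pure radicals for the Jacobi-Perron algorithm \cite{bernstein}, but numerical experiments suggest that the general answer is negative \cite{TY}. No finite list of digits can confirm this, because a period may always start later. In the positive direction, Karpenkov has constructed algorithms which are periodic on all cubic vectors \cite{karp1,karp2}. These are of a different nature, as they take the conjugate vectors as part of the input.

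Here we consider the \emph{triangle map} $T$, which Garrity defined in the plane in order to approach Hermite's problem \cite{garr}. Its ergodicity is proved in \cite{nog}, and Bonanno, Del Vigna and Munday \cite{BDM} introduced the \emph{slow triangle map} $S$, of which $T$ is a jump transformation. Both maps extend to every dimension $d$, and the extensions have been studied in connection with integer partitions \cite{BG,FG}. Garrity and Lehmann Duke \cite{GLD} proved that in every dimension the two maps are ergodic, that the algorithm converges almost everywhere, and that a point with an eventually periodic expansion is algebraic. We use their definition, which for $d\geq 3$ is not the same as the variant proposed in \cite[Section 9]{garr}.

We show that the converse of the last result is false for all $d\ge 3$, and that periodicity is in fact exceptional among algebraic points. Let $n=d+1$. First, fix any real number field $K$ of degree $n$. The number of points of height at most $B$ which give a basis of $K$ is asymptotic to a constant times $B^{n^2}$, and we prove that only $O(B^{n^2-\delta})$ of them are eventually periodic, with an explicit $\delta>0$ (Theorem~\ref{thm:field}). Second, one may follow Hermite more literally and expand a single number $\alpha\in(0,1)$ by applying the algorithm to $(\alpha,\alpha^2,\dots,\alpha^d)$. We prove that the algebraic numbers of degree $n$ for which this expansion is eventually periodic have density zero (Theorem~\ref{thm:powers}). Third, no pure radical of degree $n$ has an eventually periodic expansion (Theorem~\ref{thm:radicals}). Thus
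\[
\left(2^{-1/n},\,2^{-2/n},\,\dots,\,2^{-(n-1)/n}\right)
\]
is an explicit counterexample for each $n\ge 4$.

The three results have a common source. In suitable coordinates, arranged on a circle, the map $S$ subtracts a coordinate from one of its neighbours. As a consequence all the minors of odd order of its local inverses are non-negative. Matrices of this type are known in the theory of total positivity, where they are related to the number of cyclic sign changes of a vector (see \cite{BSZM,KS}), and the idea of applying the Perron-Frobenius Theorem to matrices of minors goes back to Gantmacher and Krein \cite{GK}. What we add is the observation that the triangle map has this structure, and its arithmetic use: the eigenvectors of a period are the conjugates of the periodic point, so these conjugates must satisfy an inequality at each step of the algorithm. A single violation of the inequalities, for each of finitely many choices of conjugates, excludes all periods and preperiods at once. The method gives no information for $d=2$, where the only minor of order three is the determinant, and Hermite's problem for the planar map remains open.

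Section~\ref{sec:setting} contains the definitions of the maps $T$ and $S$ and the positivity property of their local inverses. In Section~\ref{sec:criterion} we derive the necessary condition for periodicity. The bases of a fixed field are counted in Section~\ref{sec:field}. Section~\ref{sec:powers} deals with the powers of a single algebraic number, and relies on a non-divergence estimate of Kleinbock and Margulis \cite{KM} and on a technical result which is proved in Appendix~\ref{sec:cone}. Pure radicals are treated in Section~\ref{sec:radicals}.

\section{The setting}
\label{sec:setting}

Throughout the paper $d\ge 3$ and $n=d+1$. The coordinates of $\R^n$ are indexed by $0,\dots,d$, and $e_0,\dots,e_d$ is the standard basis. Inequalities between vectors or matrices are meant entry by entry, and $\norm{\cdot}$ is the Euclidean norm of the entries. On the simplex
\[
\triangle\coloneqq\set{x\in\R^d \,:\, 1\ge x_1\ge\dots\ge x_d>0}
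\]
the triangle map is
\[
T(x)\coloneqq\left(\frac{x_2}{x_1},\,\dots,\,\frac{x_d}{x_1},\,\frac{1-x_1-a(x)x_d}{x_1}\right),\qquad a(x)\coloneqq\left\lfloor\frac{1-x_1}{x_d}\right\rfloor .
\]
Let $\Gamma_0\coloneqq\{a(x)=0\}$ and $\Gamma_1\coloneqq\{a(x)\ge1\}$. The slow triangle map is given by $S(x)\coloneqq T(x)$ on $\Gamma_0$ and by $S(x)\coloneqq x/(1-x_d)$ on $\Gamma_1$, so that $T(x)=S^{a(x)+1}(x)$. For $d=2$ these formulas would give the two maps of \cite{BDM}.

\subsection{Triangle sequences and local inverses}

We call $x\in\triangle$ \emph{independent} if $1,x_1,\dots,x_d$ are linearly independent over $\Q$. This property is preserved by $S$ and $T$, hence an independent point has an infinite \emph{triangle sequence} $(a_1,a_2,\dots)$, where $a_k\coloneqq a(T^{k-1}x)$. Its \emph{coding}, that is its itinerary under $S$ with respect to $\{\Gamma_0,\Gamma_1\}$, is the binary word
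\[
\omega_1\omega_2\omega_3\cdots=1^{a_1}0\,1^{a_2}0\,1^{a_3}0\cdots .
\]
We say that $x$ is \emph{eventually periodic} if its triangle sequence is. If $1,x_1,\dots,x_d$ is a basis over $\Q$ of a number field $K\subseteq\R$, we call $x$ a \emph{basis point} of $K$.

We represent $x$ by its vector of gaps
\[
g(x)\coloneqq(1-x_1,\ x_1-x_2,\ \dots,\ x_{d-1}-x_d,\ x_d)\in\R^n .
\]
Thus $Lg(x)=(1,x)$, where $L$ is the unimodular matrix defined by $(Ly)_i\coloneqq y_i+\dots+y_d$. If $x\in\Gamma_j$, then $g(Sx)$ is a positive multiple of $M_j^{-1}g(x)$, where
\begin{equation}\label{eq:slow}
M_0^{-1}y=(y_1,\dots,y_{d-1},\,y_d-y_0,\,y_0),\qquad M_1^{-1}y=(y_0-y_d,\,y_1,\dots,y_d).
\end{equation}
The local inverses of $S$ are therefore represented by the matrices $M_0,M_1\in GL_n(\Z)$ given by
\begin{equation}\label{eq:inverses}
M_0e_i=e_{i+1},\quad M_1e_i=e_i\quad\text{for }i<d,\qquad M_0e_d=M_1e_d=e_0+e_d .
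\end{equation}
They map $\R^n_{>0}$ onto its two disjoint subsets $\{y_0<y_d\}$ and $\{y_0>y_d\}$. For a finite binary word $\omega=\omega_1\cdots\omega_k$ we set $M_\omega\coloneqq M_{\omega_1}\cdots M_{\omega_k}$. For an independent point $x$ we denote by $A_k=A_k(x)$ the matrix of the first $k$ letters of its coding. Then $A_k^{-1}g(x)$ is a positive multiple of $g(S^kx)$.

\subsection{The minors of odd order}

For $I=\{i_1<\dots<i_p\}$ let $e_I\coloneqq e_{i_1}\wedge\dots\wedge e_{i_p}$. We always use the basis $(e_I)$ of $\Lambda^p\R^n$, and we denote by $M^{(p)}$ the matrix by which $M$ acts on this space. Its entries are the minors of order $p$ of $M$.

\begin{proposition}\label{prop:positive}
There exists $N\ge1$ such that for each odd $p<n$ the following holds. For every finite word $\omega$ we have $M_\omega^{(p)}\ge0$, and if $\omega$ contains at least $N$ zeros then $M_\omega^{(p)}>0$.
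\end{proposition}

\begin{proof}
We read indices modulo $n$. Let $Re_i\coloneqq e_{i+1}$, and let $U_i$ be the matrix which sends $e_i$ to $e_i+e_{i-1}$ and fixes the other basis vectors. Since a cycle of odd length is an even permutation, $R^{(p)}$ is a permutation matrix. For the same reason, replacing a factor $e_i$ of $e_I$ by $e_{i\pm1}$ gives either zero or another basis vector, with a positive sign. Hence $M_1^{(p)}\ge \mathrm{Id}$ and $U_i^{(p)}=\mathrm{Id}+E_i$, where $E_ie_I=e_{(I\setminus\{i\})\cup\{i-1\}}$ if $i\in I$ and $i-1\notin I$, and $E_ie_I=0$ otherwise.

By \eqref{eq:inverses} we have $M_0=RU_d$, so $M_0^{(p)}\ge0$. It follows that $M_\omega^{(p)}\ge (M_0^{(p)})^j\geq 0$ if $\omega$ contains $j$ zeros, and it remains to show that $M_0^{(p)}$ is primitive. We have $M_0^n=U_0U_1\cdots U_d$, and so
\[
(M_0^{(p)})^n\ge \mathrm{Id}+E_0+\dots+E_d .
\]
The matrix $E_0+\dots+E_d$ is the adjacency matrix of a directed graph on the subsets of $\Z/n\Z$ with $p$ elements. The underlying undirected graph is connected. Moreover at each vertex $I$ both the in-degree and the out-degree are equal to the number of maximal arcs of $I$. A finite directed graph with these two properties is strongly connected, and the result follows.
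\end{proof}

A non-negative invertible matrix maps positive vectors to positive vectors. Hence, for odd $p<n$ and $Z\in\Lambda^p\R^n$,
\begin{equation}\label{eq:prefix}
(M_\omega^{-1})^{(p)}Z>0\quad\Longrightarrow\quad (M_{\omega'}^{-1})^{(p)}Z>0\quad\text{for every prefix $\omega'$ of $\omega$.}
\end{equation}
We now show that for $p=3$ this condition determines the word. Let $\PP_\omega$ be the set of the real $n\times3$ matrices $F$ such that all the minors of order three of $M_\omega^{-1}F$ are positive.

\begin{lemma}\label{lem:disjoint}
If neither of the words $\omega$ and $\omega'$ is a prefix of the other, then $\PP_\omega\cap\PP_{\omega'}=\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:prefix}, after removing the longest common prefix it suffices to prove that $\PP_0\cap\PP_1=\emptyset$. Let $f_0,\dots,f_d$ be the rows of $F$. By \eqref{eq:slow}, the matrix $M_1^{-1}F$ has the minor $\det(f_0-f_d,f_1,f_2)$. Since $d\ge3$, the matrix $M_0^{-1}F$ has the minor $\det(f_1,f_2,f_d-f_0)$. These two numbers are opposite.
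\end{proof}

\section{A necessary condition for periodicity}
\label{sec:criterion}

If $x$ is a basis point of $K$, each embedding $\sigma:K\to\C$ can be applied to the entries of $g(x)$. The $n$ vectors $\sigma g(x)$ form a basis of $\C^n$, because the discriminant of a basis of $K$ is not zero.

\begin{theorem}\label{thm:criterion}
Let $x$ be an eventually periodic basis point of $K$, and let $p<n$ be odd. There exists a set $\Sigma$ of $p$ embeddings of $K$, which contains the inclusion $K\subseteq\R$ and is closed under complex conjugation, and there exists a real vector $Z\in\Lambda^p\R^n$ proportional to $\bigwedge_{\sigma\in\Sigma}\sigma g(x)$, such that
\[
(A_k^{-1})^{(p)}Z>0\qquad\text{for all }k\ge0 .
\]
\end{theorem}

\begin{proof}
The coding of $x$ has the form $uvvv\cdots$, where the word $v$ contains a zero. By Proposition~\ref{prop:positive}, the matrices $W\coloneqq M_v$ and $W^{(p)}$ are primitive. The vector $y\coloneqq M_u^{-1}g(x)\in K^n$ belongs to $W^j\R^n_{>0}$ for all $j$, hence it is a Perron eigenvector of $W$. Its eigenvalue $\lambda$ is in $K$. As $W$ has integer entries, the vectors $\sigma y$ form a basis of eigenvectors of $W$, with eigenvalues $\sigma\lambda$. In particular $|\sigma\lambda|<\lambda$ unless $\sigma$ is the inclusion.

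The products $\bigwedge_{\sigma\in\Sigma}\sigma y$, over the sets $\Sigma$ of $p$ embeddings, then form a basis of eigenvectors of $W^{(p)}$, with eigenvalues $\prod_{\sigma\in\Sigma}\sigma\lambda$. By the Perron-Frobenius Theorem, the modulus of this eigenvalue is maximal for exactly one set $\Sigma$, the eigenvalue $\mu$ is then positive, and the eigenvector is proportional to a positive vector $Y$. The set $\Sigma$ contains the inclusion by maximality, and it is closed under conjugation by uniqueness. Let $Z\coloneqq M_u^{(p)}Y$. For $k=|u|+j|v|$ we have $(A_k^{-1})^{(p)}Z=\mu^{-j}Y>0$, and the other values of $k$ follow from \eqref{eq:prefix}.
\end{proof}

\begin{remark}\label{rem:polygon}
For $p=3$ the condition has a simple geometric meaning. Let $\sigma$ and $\sigma'$ be the two elements of $\Sigma$ other than the inclusion, and let $g=g(S^kx)$. Define $z_i\coloneqq\sigma(g_i)/g_i\in\C$ if $\sigma'=\bar\sigma$, and $z_i\coloneqq(\sigma(g_i)/g_i,\sigma'(g_i)/g_i)\in\R^2$ if the two embeddings are real. The theorem states that the triangles $z_iz_jz_l$ with $i<j<l$ are non-degenerate and have the same orientation. In other words, at each step of the algorithm $z_0,\dots,z_d$ are the consecutive vertices of a strictly convex polygon.
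\end{remark}

In explicit examples we use the condition in the following form.

\begin{corollary}\label{cor:alternate}
Let $x$ and $\Sigma$ be as in Theorem~\ref{thm:criterion}, with $p=3$, and let $k\ge0$. Suppose that a non-zero real linear form $c_1y_{i_1}+c_2y_{i_2}+c_3y_{i_3}+c_4y_{i_4}$, with $i_1<i_2<i_3<i_4$, vanishes at $y=A_k^{-1}\sigma g(x)$ for all $\sigma\in\Sigma$. Then $c_1,c_2,c_3,c_4$ are non-zero and alternate in sign.
\end{corollary}

\begin{proof}
Let $Y_I>0$ be the coordinates of $(A_k^{-1})^{(3)}Z$. By Cramer's rule, $(c_1,c_2,c_3,c_4)$ is proportional to $(Y_{i_2i_3i_4},-Y_{i_1i_3i_4},Y_{i_1i_2i_4},-Y_{i_1i_2i_3})$.
\end{proof}

\section{Periodic points in a number field}
\label{sec:field}

We denote by $H(x)$ the absolute multiplicative Weil height of the projective point $(1:x_1:\dots:x_d)$.

\begin{theorem}\label{thm:field}
Let $K$ be a real number field of degree $n\ge4$, and let $\delta\coloneqq\frac{2}{3nd+2}$. As $B\to\infty$, the number of basis points $x\in\triangle$ of $K$ with $H(x)\le B$ is asymptotic to $c_KB^{n^2}$ for a constant $c_K>0$, whereas the number of those which are eventually periodic is $O_K(B^{n^2-\delta})$.
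\end{theorem}

The proof shows that all but $O_K(B^{n^2-\delta})$ of these points violate the convexity condition of Remark~\ref{rem:polygon} for every choice of $\Sigma$. For such a point, non-periodicity can be verified by a finite computation.

\subsection{Proof of Theorem~\ref{thm:field}}

We first estimate the volume of the set of real triples of vectors which satisfy the condition for a given time. For $Q\ge1$, let $\WW_Q$ be the set of the words $\omega$ such that $M_\omega$ has a column with sum greater than $Q$, and no proper prefix of $\omega$ has this property. By \eqref{eq:inverses}, appending a letter replaces one column by the sum of two columns, up to a reordering. Hence every infinite word has exactly one prefix in $\WW_Q$, and for $\omega\in\WW_Q$ all the column sums of $M_\omega$ are at most $2Q$. The cones $M_\omega\R^n_{>0}$, $\omega\in\WW_Q$, are pairwise disjoint, and each of them contains at least a proportion $(2Q)^{-n}$ of the volume of the simplex $\{y>0,\ \sum y_i\le1\}$. Therefore
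\begin{equation}\label{eq:count-words}
\#\WW_Q\le(2Q)^n .
\end{equation}
Writing an $n\times3$ matrix by columns as $F=(y,u,v)$, we define
\[
G_\omega\coloneqq\set{F=(y,u,v)\in\PP_\omega \,:\, y\in M_\omega\R^n_{>0},\ \norm{F}\le1}.
\]

\begin{proposition}\label{prop:volume}
We have $\sum_{\omega\in\WW_Q}\vol(G_\omega)=O_n\big(Q^{-\frac{2}{3d}}\big)$.
\end{proposition}

\begin{proof}
Let $\omega\in\WW_Q$. Some entry of $M_\omega$ is at least $Q/n$, and up to sign it is a minor of order $d$ of $M_\omega^{-1}$. By Hadamard's inequality, $M_\omega^{-1}$ has a row $\ell$ with $\norm{\ell}\ge(Q/n)^{1/d}$. The column sums of $M_\omega$ are at least $1$, so $0<\ell\cdot y\le\sum_i y_i$ for $y\in M_\omega\R^n_{>0}$. The unit vector $\nu_\omega\coloneqq\ell/\norm{\ell}$ thus satisfies
\[
|\nu_\omega\cdot y|\le\eta\coloneqq nQ^{-1/d}\qquad\text{for all }(y,u,v)\in G_\omega .
\]
Let $\theta\coloneqq\eta^{1/3}$, and split $G_\omega$ into the part $G'_\omega$ on which $\norm{F^t\nu_\omega}<\theta$ and its complement $G''_\omega$.

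A vector $y$ belongs to at most one of the cones $M_\omega\R^n_{>0}$. Given $y$, and hence $\omega$, the pairs $(u,v)$ of norm at most $1$ with $|\nu_\omega\cdot u|<\theta$ and $|\nu_\omega\cdot v|<\theta$ have measure $O(\theta^2)$. By Fubini's Theorem, $\sum_\omega\vol(G'_\omega)=O(\theta^2)$.

The set $G''_\omega$ is contained in
\[
P_\omega\coloneqq\set{F\in\PP_\omega \,:\, \norm F\le1,\ \norm{F^t\nu_\omega}\ge\theta},
\]
which is invariant under the volume-preserving maps $F\mapsto FO$, $O\in SO(3)$. Fix $F\in P_\omega$ and choose $O$ according to the Haar measure. The scalar product of $\nu_\omega$ with the first column of $FO$ is then uniformly distributed on $[-\norm{F^t\nu_\omega},\norm{F^t\nu_\omega}]$, so $FO\in G''_\omega$ with probability at most $\eta/\theta$. Integrating over $F$ gives $\vol(G''_\omega)\le(\eta/\theta)\vol(P_\omega)$. By Lemma~\ref{lem:disjoint} the sets $P_\omega$ are pairwise disjoint subsets of the unit ball. Hence $\sum_\omega\vol(G''_\omega)=O(\eta/\theta)$, and $\eta/\theta=\theta^2=\eta^{2/3}$.
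\end{proof}

We now recall two counting results. By Schanuel's Theorem \cite{schanuel}, the number of points of $\mathbb P^d(K)$ of absolute height at most $B$ is asymptotic to a positive constant times $B^{n(d+1)}=B^{n^2}$. Davenport's Lemma \cite{davenport} gives the following. Let $\LL$ be a lattice in $\R^D$, and let $E\subseteq[-B,B]^D$, with $B\ge1$, be defined by at most $s$ polynomial inequalities of degree at most $s$. Then $\#(E\cap\LL)=\vol(E)/\mathrm{covol}(\LL)+O_{\LL,s}(B^{D-1})$.

To $y\in\OO_K^n$ we associate the real $n\times n$ matrix $\hat y$ whose columns are the vectors $\sigma y$ for the real embeddings, starting with the inclusion, and the vectors $\mathrm{Re}\,\sigma y$ and $\mathrm{Im}\,\sigma y$ for one $\sigma$ in each pair of non-real embeddings. These matrices form a lattice in $\R^{n^2}$. By the finiteness of the class number and Dirichlet's Unit Theorem, there is a constant $C=C(K)\geq 1$ such that each point of $\mathbb P^d(K)$ of height at most $B$ has homogeneous coordinates $Ly$, with $y\in\OO_K^n$ and $\norm{\hat y}\le CB$.

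If the coordinates are not a basis of $K$ then $\det\hat y=0$, and this happens for $O(B^{n^2-1})$ points. The other points split into classes of $2^dn!$ elements under permutations and changes of sign of the coordinates. The height is constant on each class, and each class contains exactly one point $(1:x)$ with $x\in\triangle$. The first assertion of the theorem follows.

Now let $x$ be an eventually periodic basis point with $H(x)\le B$. Changing the sign of $y$ if necessary, we have that $y$ is a positive multiple of $g(x)$. Let $\omega\in\WW_Q$ be a prefix of the coding of $x$. By Theorem~\ref{thm:criterion} with $p=3$, the matrix $\hat y$ has two further columns $u$ and $v$ such that $(y,u,v)\in\PP_\omega$, and then $(y,u,v)\in CB\cdot G_\omega$. There are fewer than $n^2$ choices for the positions of $u$ and $v$, and the remaining entries of $\hat y$ lie in $[-CB,CB]$. The number and the degrees of the inequalities defining $G_\omega$ depend only on $n$. By Davenport's Lemma, \eqref{eq:count-words} and Proposition~\ref{prop:volume}, the number of such points $x$ is therefore
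\[
O_K\left(\sum_{\omega\in\WW_Q}\left(\vol(G_\omega)B^{n^2}+B^{n^2-1}\right)\right)=O_K\left(Q^{-\frac2{3d}}B^{n^2}+Q^nB^{n^2-1}\right).
\]
The choice $Q=B^{3d/(3nd+2)}$ makes both terms equal to $B^{n^2-\delta}$, and Theorem~\ref{thm:field} is proved. \qed

\section{The powers of an algebraic number}
\label{sec:powers}

For $\alpha\in(0,1)$ let $x(\alpha)\coloneqq(\alpha,\alpha^2,\dots,\alpha^d)\in\triangle$. If $\alpha$ has degree $n$, this is a basis point of $\Q(\alpha)$. Some of these points are periodic: if $\alpha^n+a\alpha^{d}+\alpha=1$ for an integer $a\geq 0$, then $x(\alpha)$ has triangle sequence $(a,a,a,\dots)$. Theorem~\ref{thm:field} does not tell how common this behaviour is, since the points $x(\alpha)$ lie on a curve. We order algebraic numbers by their \emph{naive height}, the largest modulus of the coefficients of the minimal polynomial over $\Z$. The number of $\alpha\in(0,1)$ of degree $n$ and naive height at most $B$ has order $B^{n+1}$, because a positive proportion of the integer polynomials $f$ of degree $n$ are primitive, irreducible and satisfy $f(0)f(1)<0$.

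\begin{theorem}\label{thm:powers}
Let $n\ge4$. The number of algebraic numbers $\alpha\in(0,1)$ of degree $n$ and naive height at most $B$ for which $x(\alpha)$ is eventually periodic is $o(B^{n+1})$.
\end{theorem}

Moreover, every algebraic number of degree $n$ gives rise to counterexamples.

\begin{proposition}\label{prop:multiples}
Let $\beta$ be a real algebraic number of degree $n\ge4$, and let $\alpha_j$ be the fractional part of $j\beta$. Then $x(\alpha_j)$ is eventually periodic for at most finitely many $j\geq 1$.
\end{proposition}

In both proofs we regard a polynomial $\varphi=c_0+c_1X+\dots+c_dX^d$ as the linear form
\begin{equation}\label{eq:form}
y\mapsto\sum_{i=0}^dc_i(Ly)_i=\sum_{i=0}^d(c_0+\dots+c_i)\,y_i .
\end{equation}
Its value at $g(x(\alpha))$ is $\varphi(\alpha)$, and for algebraic $\alpha$ its value at $\sigma g(x(\alpha))$ is $\varphi(\sigma\alpha)$.

\begin{proof}[Proof of Proposition~\ref{prop:multiples}]
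Suppose that $x(\alpha_j)$ is eventually periodic, take $\Sigma$ from Theorem~\ref{thm:criterion} with $p=3$, and let $h\coloneqq\prod_{\sigma\in\Sigma}(X-\sigma\alpha_j)$. The form \eqref{eq:form} of $X^{d-3}h$ involves only the last four coordinates, and its last two coefficients are $h(1)-1$ and $h(1)$. Corollary~\ref{cor:alternate} gives $0<h(1)<1$. On the other hand $|1-\sigma\alpha_j|\ge j|\sigma\beta-\beta|-1$, and by Roth's Theorem \cite{roth} we have $1-\alpha_j\ge cj^{-3/2}$ for some $c=c(\beta)>0$. Thus $|h(1)|>1$ if $j$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}}
\label{subsec:powers}

We apply Theorem~\ref{thm:criterion} with the largest possible $p$. Let $m\coloneqq1$ if $n$ is even and $m\coloneqq2$ if $n$ is odd, and let $p\coloneqq n-m$. To an alternating $m$-form $\xi$ on $\R^n$ we associate the vector $\xi^\sharp\in\Lambda^p\R^n$ defined by
\[
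w\wedge\xi^\sharp=\xi(w)\,e_0\wedge\dots\wedge e_d\qquad\text{for all }w\in\Lambda^m\R^n .
\]
The map $\xi\mapsto\xi^\sharp$ is a linear isomorphism. For an independent point $x$, let $V_x$ be the $d$-dimensional space of the linear forms which vanish at $g(x)$, and consider the convex cone
\[
\CC(x)\coloneqq\set{\xi\in\Lambda^mV_x \,:\, (A_k^{-1})^{(p)}\xi^\sharp\ge0\ \text{ for all }k\ge0}.
\]
We need to know that this cone is small for almost every point of the curve $x(\alpha)$. The ergodicity of $T$ gives no information on a curve, and we use a Diophantine condition instead. For $t\ge0$ consider the unimodular lattice
\[
\LL_t(x)\coloneqq\set{\left(e^{-dt}q,\ e^t(z-qx)\right) \,:\, q\in\Z,\ z\in\Z^d}\subseteq\R\times\R^d .
\]

\begin{definition}\label{def:recurrent}
A time $t$ is \emph{$\eps$-good} for $x$ if $\max\{|s|,\norm r\}\ge\eps$ for all non-zero $(s,r)\in\LL_t(x)$. Let $N$ be as in Proposition~\ref{prop:positive}. The point $x$ is \emph{recurrent} if there exists $\eps>0$ with the following property: for infinitely many $\tau\in\N$ there are infinitely many $t\in\N$ such that all of $t,t+\tau,\dots,t+N\tau$ are $\eps$-good.
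\end{definition}

\begin{proposition}\label{prop:cone}
If $x\in\triangle$ is independent and recurrent, then $\CC(x)$ is contained in a hyperplane of $\Lambda^mV_x$.
\end{proposition}

\noindent The proof is given in Appendix~\ref{sec:cone}. To check the assumption we use a special case of a result of Kleinbock and Margulis.

\begin{proposition}[\cite{KM}, Proposition 2.3]\label{prop:KM}
Every point of $(0,1)$ is the centre of an interval $J\subseteq(0,1)$ with the following property. For each $\eta>0$ there exists $\eps'>0$ such that, for all $t\ge0$, the set of $\alpha\in J$ for which the lattice
\[
\set{\left(e^{dt}(c_0+c_1\alpha+\dots+c_d\alpha^d),\ e^{-t}c_1,\ \dots,\ e^{-t}c_d\right) \,:\, c\in\Z^n}
\]
contains a non-zero vector of norm less than $\eps'$ has measure at most $\eta|J|$.
\end{proposition}

\begin{lemma}\label{lem:ae}
For almost every $\alpha\in(0,1)$ the point $x(\alpha)$ is independent and recurrent.
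\end{lemma}

\begin{proof}
Independence holds for all transcendental $\alpha$. Let $J$, $\eta$ and $\eps'$ be as in Proposition~\ref{prop:KM}. The lattice appearing there is the dual of $\LL_t(x(\alpha))$. By Mahler's Compactness Criterion there is then $\eps>0$ such that each $t\geq 0$ is $\eps$-good for all $\alpha\in J$ outside a set of measure at most $\eta|J|$. Hence the set $J_{\tau,t}$ of the $\alpha\in J$ for which $t,t+\tau,\dots,t+N\tau$ are all $\eps$-good has measure at least $(1-(N+1)\eta)|J|$. By Fatou's Lemma the same bound holds for the set $\limsup_{\tau}\limsup_{t}J_{\tau,t}$, on which $x(\alpha)$ is recurrent. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

Given $\alpha\in(0,1)$ and a real polynomial $\psi$ of degree at most $d-m$, let $\varphi\coloneqq(X-\alpha)\psi$. Using \eqref{eq:form}, we define the $m$-form
\[
\xi_{\alpha,\psi}\coloneqq
\begin{cases}
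\varphi&\text{if }m=1\\
\varphi\wedge X\varphi&\text{if }m=2.
\end{cases}
\]

\begin{lemma}\label{lem:span}
Let $x(\alpha)$ be independent. As $\psi$ varies, the forms $\xi_{\alpha,\psi}$ span $\Lambda^mV_{x(\alpha)}$.
\end{lemma}

\begin{proof}
Division by $X-\alpha$ identifies $V_{x(\alpha)}$ with the polynomials of degree at most $d-1$. This proves the case $m=1$. It also identifies $\Lambda^2V_{x(\alpha)}$ with the antisymmetric polynomials in $X$ and $Y$ of degree at most $d-1$ in each variable, and for $m=2$ the form $\xi_{\alpha,\psi}$ corresponds to $(Y-X)\psi(X)\psi(Y)$. Each such antisymmetric polynomial is $Y-X$ times a symmetric polynomial of degree at most $d-2$ in each variable, and the latter are spanned by the products $\psi(X)\psi(Y)$.
\end{proof}

We can now complete the proof of the theorem. Let $\Omega_k$ be the set of the pairs $(\alpha,\psi)$ for which there is a word $\omega$ of length $k$ such that $M_\omega^{-1}g(x(\alpha))>0$, and such that $(M_\omega^{-1})^{(p)}\xi_{\alpha,\psi}^\sharp$ is either positive or negative. The sets $\Omega_k$ are semi-algebraic, and they decrease with $k$ by \eqref{eq:prefix}. Let $\alpha$ be as in Lemma~\ref{lem:ae}. Then the word $\omega$ has to be a prefix of the coding of $x(\alpha)$, so $(\alpha,\psi)\in\bigcap_k\Omega_k$ implies $\xi_{\alpha,\psi}\in\pm\CC(x(\alpha))$. By Proposition~\ref{prop:cone} and Lemma~\ref{lem:span}, this confines the coefficients of $\psi$ to the zero set of a non-zero polynomial. By Fubini's Theorem, $\bigcap_k\Omega_k$ has measure zero.

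Let $\Phi_k\subseteq[-1,1]^{n+1}$ be the set of the polynomials of degree $n$, with coefficients in $[-1,1]$, which can be written as
\[
f=(X-\alpha)\,\psi\,\chi,\qquad(\alpha,\psi)\in\Omega_k,\quad\chi\text{ real and monic of degree }m .
\]
These sets also decrease, and they are semi-algebraic by the Tarski-Seidenberg Theorem. A polynomial of degree $n$ has finitely many factorisations $(X-\alpha)\psi\chi$ with $\chi$ monic, hence each $f\in\bigcap_k\Phi_k$ has one with $(\alpha,\psi)\in\bigcap_k\Omega_k$. The map $(\alpha,\psi,\chi)\mapsto f$ is a polynomial map between spaces of dimension $n+1$, so it sends null sets to null sets. It follows that $\vol(\Phi_k)\to0$.

Finally, suppose that $\alpha$ has degree $n$ and naive height at most $B$, and that $x(\alpha)$ is eventually periodic. Let $f$ be its minimal polynomial over $\Z$, and take $\Sigma$ and $Z$ from Theorem~\ref{thm:criterion}. We can write $f/B=\varphi\chi$, where $\varphi=(X-\alpha)\psi$ is real with roots $\sigma\alpha$, $\sigma\in\Sigma$, and $\chi$ is monic. The $m$ forms $X^j\varphi$, $0\le j<m$, are a basis of the annihilator of the vectors $\sigma g(x(\alpha))$, $\sigma\in\Sigma$. Therefore $\xi_{\alpha,\psi}^\sharp$ is a non-zero real multiple of $Z$, and $f\in B\cdot\Phi_k$ for all $k$. For fixed $k$, the number of integer points of $B\cdot\Phi_k$ is $(\vol(\Phi_k)+o(1))B^{n+1}$, and each $f$ accounts for at most $n$ numbers $\alpha$. Letting first $B$ and then $k$ tend to infinity proves Theorem~\ref{thm:powers}. \qed

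\section{Pure radicals}
\label{sec:radicals}

For pure radicals the necessary condition can be analysed completely, and there are no exceptions.

\begin{theorem}\label{thm:radicals}
Let $\alpha\in(0,1)$ be an algebraic number of degree $n\ge4$ with $\alpha^n\in\Q$. Then the triangle sequence of $(\alpha,\alpha^2,\dots,\alpha^{n-1})$ is infinite and not eventually periodic.
\end{theorem}

\begin{proof}
The sequence is infinite because $x=x(\alpha)$ is independent. Suppose that it is eventually periodic, and take $\Sigma$ from Theorem~\ref{thm:criterion} with $p=3$. Since $\alpha$ has at most one real conjugate other than itself, $\Sigma$ sends $\alpha$ to $\alpha$, $\zeta\alpha$ and $\bar\zeta\alpha$, where $\zeta$ is a non-real $n$-th root of unity. The points $z_0,\dots,z_{d-1}$ of Remark~\ref{rem:polygon}, for $k=0$, are $z_j=\zeta^j\frac{1-\zeta\alpha}{1-\alpha}$. Hence $1,\zeta,\dots,\zeta^{n-2}$ are distinct and in cyclic order on the unit circle, and exchanging $\zeta$ with $\bar\zeta$ we may assume that the order is anticlockwise. If $\zeta=e^{2\pi il/n}$ with $0<l<n$, this gives $(n-2)l<n$, and so $l=1$. Setting $s\coloneqq1+2\cos\frac{2\pi}n$, the three conjugates are thus the roots of
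\[
h(X)=X^3-s\alpha X^2+s\alpha^2X-\alpha^3 .
\]
Let $b_1\coloneqq\alpha^3(1-s\alpha)$ and $b_2\coloneqq s\alpha^2(1-s\alpha+\alpha^2)$. Comparing coefficients, one checks that
\[
(1-s\alpha-X)\,h(X)=(1-X)(X^3-b_1+b_2X)-s\alpha\,h(1)\,X^2 .
\]
We multiply this identity by $X^{d-2}$ and evaluate it at the roots of $h$, which satisfy $X^{d+1}=\alpha^n$. We find that the form
\begin{equation}\label{eq:form0}
\alpha^n\,y_0-b_1\,y_{d-2}+b_2\,y_{d-1}-s\alpha\,h(1)\,y_d
\end{equation}
vanishes at $\sigma g(x)$ for all $\sigma\in\Sigma$. Corollary~\ref{cor:alternate} gives $b_1>0$, that is
\begin{equation}\label{eq:salpha}
s\alpha<1 .
\end{equation}
A step of $T$ with digit $a$ is the change of variables $y=M_1^aM_0y'$, that is
\begin{equation}\label{eq:change}
y_0=ay'_{d-1}+(a+1)y'_d,\qquad y_j=y'_{j-1}\ \text{ for }0<j<d,\qquad y_d=y'_{d-1}+y'_d .
\end{equation}
We now distinguish two cases.

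\smallskip\noindent\emph{The case $n\ge5$.} After the first step, the form \eqref{eq:form0} involves only $y'_{d-3},\dots,y'_d$. The first of its four coefficients is $-b_1<0$, so the last one, which is $(a_1+1)\alpha^n-s\alpha h(1)$, is positive. We have $a_1\le(1-\alpha)/\alpha^d$ and $s\,h(1)=\kappa(1-\alpha)$, where
\[
\kappa\coloneqq(1-s\alpha)\,s+s\alpha\,(1+\alpha).
\]
It follows that $(\kappa-1)(1-\alpha)<\alpha^d$. Since $n\ge5$ we have $s\ge\frac{1+\sqrt5}2$, and \eqref{eq:salpha} gives $\alpha<\frac{\sqrt5-1}2$. Thus $s\geq1+\alpha$, and $\kappa\ge1+\alpha$ because $\kappa$ is a convex combination of $s$ and $1+\alpha$. We obtain $1-\alpha<\alpha^{d-1}\le\alpha^2$, which contradicts $\alpha<\frac{\sqrt5-1}2$.

\smallskip\noindent\emph{The case $n=4$.} Here we follow the form along the whole orbit. Up to a non-zero factor, we write it at each step as $w_0y_0-w_1y_1+w_2y_2-w_3y_3$. By \eqref{eq:change}, a step of $T$ with digit $a$ acts on the unnormalised gap vector $g$ and on $w$ by
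\begin{equation}\label{eq:gw}
\begin{aligned}
g&\mapsto\big(g_1,\ g_2,\ (a+1)g_3-g_0,\ g_0-ag_3\big),\\
w&\mapsto\big(w_1,\ w_2,\ w_3-aw_0,\ (a+1)w_0-w_3\big).
\end{aligned}
\end{equation}
Since $s=1$, dividing \eqref{eq:form0} by $\alpha$ we see that at the start
\begin{equation}\label{eq:shape}
w=(g_3,\ g_2,\ g_1+cg_3,\ g_0+cg_2)
\end{equation}
with $c=1$. By Corollary~\ref{cor:alternate}, the vector $w$ remains positive at all steps. Hence each digit is equal both to $\lfloor g_0/g_3\rfloor$ and to $\lfloor w_3/w_0\rfloor$.

Assume that \eqref{eq:shape} holds at some step, with an integer $c\ge1$, and let $k_1,k_2,k_3,k_4$ be the next four digits. Set
\[
r\coloneqq g_0-k_1g_3,\qquad r'\coloneqq g_1-k_2r,\qquad u\coloneqq g_3-r-(c+k_2)g_2 .
\]
By \eqref{eq:gw}, the first two steps give
\begin{align*}
g^{1}&=(g_1,\ g_2,\ g_3-r,\ r), & w^{1}&=(g_2,\ g_1+cg_3,\ r+cg_2,\ g_3-r-cg_2),\\
g^{2}&=(g_2,\ g_3-r,\ r-r',\ r'), & w^{2}&=(g_1+cg_3,\ r+cg_2,\ u,\ g_2-u).
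\end{align*}
From $w^1>0$ and $w^2>0$ we get $g_2<g_3$ and $0<u<g_2$. Computing the third digit from $w^2$ we then find $k_3=0$, and so
\[
g^{3}=(g_3-r,\ r-r',\ r'-g_2,\ g_2),\qquad w^{3}=(r+cg_2,\ u,\ g_2-u,\ g_1+cg_3-g_2+u).
\]
Computing the fourth digit from $g^3$, and using $0<u<g_2$, we find $k_4=c+k_2$. Substituting $g_1=r'+k_2r$ and $g_3=r+k_4g_2+u$, we arrive at
\begin{align*}
g^{4}&=(r-r',\ r'-g_2,\ g_2-u,\ u),\\
w^{4}&=\big(u,\ g_2-u,\ r'-g_2+(c+1)u,\ r-r'+(c+1)(g_2-u)\big).
\end{align*}
This is \eqref{eq:shape} with $c+1$ in place of $c$. By induction $a_{4j}\ge j$ for all $j\ge1$, which is impossible for an eventually periodic sequence.
\end{proof}

\begin{remark}
We do not know whether the conditions of Theorem~\ref{thm:criterion} are also sufficient for a basis point to be eventually periodic. If they were, periodicity would be decidable for basis points in dimension $d\ge3$, since one could search at the same time for a repetition in the orbit and for a violation of the inequalities.
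\end{remark}

\appendix

\section{The cone $\CC(x)$ at a recurrent point}
\label{sec:cone}

In this appendix we prove Proposition~\ref{prop:cone}, with the notation of Section~\ref{subsec:powers}. The idea is that, if the cone has interior points, then the algorithm produces a bounded basis of $\LL_t(x)$ at each good time. This yields bounded blocks of digits, and such blocks contract the cone to a ray.

Let $x$ be independent. We write $LA_ke_i=(q_i^k,z_i^k)\in\Z\times\Z^d$ and define
\[
r_i^k\coloneqq z_i^k-q_i^kx\in\R^d,\qquad g^k\coloneqq A_k^{-1}g(x)>0 .
\]
By \eqref{eq:inverses} and induction, $1\le q_0^k\le\dots\le q_d^k$. Since $(1,x)=\sum_ig_i^k\,(q_i^k,z_i^k)$, looking at the first coordinate and using Cramer's rule we get
\begin{equation}\label{eq:cramer}
\sum_{i=0}^dg_i^kq_i^k=1,\qquad g_i^k=\left|\det(r_j^k)_{j\ne i}\right| .
\end{equation}
In particular any $d$ of the vectors $r_i^k$ are linearly independent. The passage from $k$ to $k+1$, which we call \emph{step $k$}, removes a vector $r_a^k$, keeps the others as $r_0^{k+1},\dots,r_{d-1}^{k+1}$, and creates $r_d^{k+1}=r_a^k+r_b^k$. Here $(a,b)=(0,d)$ if $\omega_{k+1}=0$, and $(a,b)=(d,0)$ if $\omega_{k+1}=1$.

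The linear map $\pi:\R^n\to\R^d$ which sends $L^{-1}(q,z)$ to $z-qx$ has kernel $\R g(x)$, and $r_i^k=\pi A_ke_i$. Through $\pi$ we identify $\Lambda^mV_x$ with the dual of $\Lambda^m\R^d$. For a set $I$ of $m$ indices, with complement $I^c$, define $\epsilon_I=\pm1$ by $e_I\wedge e_{I^c}=\epsilon_I\,e_0\wedge\dots\wedge e_d$, and let
\[
\tilde\rho_I^{\,k}\coloneqq\epsilon_I\det(A_k)\,A_k^{(m)}e_I,\qquad\rho_I^k\coloneqq\pi^{(m)}\tilde\rho_I^{\,k}=\pm\bigwedge_{i\in I}r_i^k\neq 0 .
\]
For every $m$-form $\xi$ on $\R^n$, the number $\xi(\tilde\rho_I^{\,k})$ is the coordinate of $(A_k^{-1})^{(p)}\xi^\sharp$ along $e_{I^c}$. Hence
\[
\CC(x)=\set{\xi \in\Lambda^mV_x\,:\, \xi(\rho_I^k)\ge0\ \text{ for all $k$ and $I$}}.
\]
By Proposition~\ref{prop:positive}, it also follows that each $\tilde\rho_I^{\,k}$ has non-negative coordinates in the basis $(\tilde\rho^{\,k+1}_{I'})_{I'}$. This fixes the signs in the description of step $k$, and we obtain the following rule.
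\begin{itemize}
\item[(R)] Up to reordering, the family $(\rho_I^{k+1})_I$ is obtained from $(\rho_I^k)_I$ by replacing $\rho^k_{J\cup\{a\}}$ with $\rho^k_{J\cup\{a\}}-\rho^k_{J\cup\{b\}}$, for each $J\subseteq\{1,\dots,d-1\}$ with $m-1$ elements.
\end{itemize}

From now on we assume that $\CC(x)$ is not contained in a hyperplane. Being a convex cone, it then has an interior point $\xi_0$, and there exists $c_0>0$ such that
\begin{equation}\label{eq:interior}
c_0\norm{\rho_I^k}\le\xi_0(\rho_I^k)\le c_0^{-1}\norm{\rho_I^k}\qquad\text{for all $k$ and $I$.}
\end{equation}
For $\xi\in\Lambda^mV_x$ let
\[
\nu_k(\xi)\coloneqq\max_I\frac{|\xi(\rho_I^k)|}{\xi_0(\rho_I^k)} .
\]
By (R), each $\rho_I^k$ is a sum of one or two members of the next family, so $\nu_k(\xi)$ is non-decreasing in $k$. It is bounded by \eqref{eq:interior}, and it is positive for $\xi\ne0$ because the vectors $\rho_I^k$ span $\Lambda^m\R^d$. Therefore
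\begin{equation}\label{eq:limit}
\text{for each $\xi\ne0$ the sequence $\nu_k(\xi)$ has a finite and positive limit.}
\end{equation}
When $m=2$ we shall use the following elementary fact. If $\xi(u\wedge v)=0$ for all $v$, and $r_i^k/\norm{r_i^k}\to\pm u$ along a sequence of values of $k$, then along this sequence $\xi(\rho_I^k)=o(\norm{\rho_I^k})$ for every $I$ containing $i$. Indeed, $\rho_I^k/\norm{\rho_I^k}$ is the exterior product of $r_i^k/\norm{r_i^k}$ with a unit vector.

\begin{lemma}\label{lem:short}
We have $\inf_{k,i}\norm{r_i^k}=0$.
\end{lemma}

\begin{proof}
By (R), at step $k$ the positive quantity $\sum_I\xi_0(\rho_I^k)$ decreases by $\sum_J\xi_0(\rho^k_{J\cup\{b\}})$. By \eqref{eq:interior}, $\rho^k_{J\cup\{b\}}\to0$ for all $J$ as in (R). For $m=1$ this proves the lemma. Let $m=2$, and suppose that the infimum is positive. Along a subsequence on which $(a,b)$ is constant, all the vectors $r_j^k/\norm{r_j^k}$ with $j\ne a$ then converge, up to sign, to the same vector $u$. As $d\ge3$, there exists $\xi\ne0$ with $\xi(u\wedge v)=0$ for all $v$. Every $I$ contains an index different from $a$, so $\nu_k(\xi)\to0$ along the subsequence. This contradicts \eqref{eq:limit}.
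\end{proof}

\begin{lemma}\label{lem:angles}
There exists $c_1>0$ such that, if $\norm{r_a^k}\le2\norm{r_b^k}$ at step $k$, then
\[
\left|\det(r_j^k)_{j\ne a}\right|\ge c_1\prod_{j\ne a}\norm{r_j^k}.
\]
\end{lemma}

\begin{proof}
None of the determinants is zero. If the statement fails, there is thus a sequence of steps $k\to\infty$, with constant $(a,b)$ and with $\norm{r_a^k}\le2\norm{r_b^k}$, along which the vectors $r_j^k/\norm{r_j^k}$, $j\ne a$, converge to linearly dependent vectors $u_j$. All limits below are taken along this sequence. Let $\ell\neq0$ be a linear form on $\R^d$ which vanishes at all the $u_j$. We claim that there exists $\xi\ne0$ such that
\begin{equation}\label{eq:negligible}
\xi(\rho_I^k)=o(\norm{\rho_I^k})\quad\text{if $a\notin I$, or if $I$ contains an index $j\neq a$ with $u_j=\pm u_b$.}
\end{equation}

If $m=1$ we take $\xi=\ell$. If $m=2$, then $d$ is even and $d\ge4$. Let $E$ be the subspace spanned by $u_b$ and by the vectors $u_j$ which are equal to $\pm u_i$ for some $i\notin\{a,j\}$. Apart from $\R u_b$, each of the lines which generate $E$ accounts for at least two of the indices $1,\dots,d-1$. Hence $\dim E\le1+\lfloor\frac{d-1}2\rfloor=\frac d2\le d-2$. We can therefore choose a form $\ell'$ which vanishes on $E$ and is not proportional to $\ell$, and we take $\xi=\ell\wedge\ell'$. If $I$ contains an index $j\ne a$ with $u_j\in E$, then the estimate in \eqref{eq:negligible} follows from the fact recalled above. In the remaining case $I=\{i,j\}$ with $a\notin I$ and $u_i\ne\pm u_j$. Then the plane spanned by $r_i^k$ and $r_j^k$ converges to a plane contained in $\ker\ell$, on which $\xi$ vanishes. The claim is proved.

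Passing to a subsequence, we may assume that the maximum defining $\nu_k(\xi)$ is attained at a fixed set $I$. By \eqref{eq:interior}, \eqref{eq:limit} and \eqref{eq:negligible}, we have $I=J\cup\{a\}$, where $J=\emptyset$ if $m=1$, and $J=\{j\}$ with $u_j\ne\pm u_b$ if $m=2$. Let $\rho\coloneqq\rho^k_{J\cup\{a\}}$ and $\rho'\coloneqq\rho^k_{J\cup\{b\}}$. By this description of $J$ and the inequality $\norm{r_a^k}\le2\norm{r_b^k}$, the ratio $\norm{\rho'}/\norm\rho$ is bounded away from zero. Using \eqref{eq:interior} and (R), we find a constant $\theta\in(0,1)$ such that
\[
\theta\,\xi_0(\rho)\le\xi_0(\rho')<\xi_0(\rho).
\]
In particular $\xi(\rho')=o(\xi_0(\rho))$ by \eqref{eq:negligible}. Applying (R) again,
\[
\nu_{k+1}(\xi)\ge\frac{|\xi(\rho-\rho')|}{\xi_0(\rho-\rho')}\ge\frac{\nu_k(\xi)-o(1)}{1-\theta},
\]
which contradicts \eqref{eq:limit}.
\end{proof}

Fix $\eps\in(0,1)$. By Lemma~\ref{lem:short} we can define
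\[
k(t)\coloneqq\min\set{k\ge0 \,:\, \norm{r_i^k}<\eps e^{-t}\text{ for some }i}.
\]
The function $k(t)$ is non-decreasing and tends to infinity with $t$.

\begin{lemma}\label{lem:bounded}
There exists $C\geq 1$ such that, if $t$ is $\eps$-good and $k=k(t)\ge1$, then
\[
\norm{r_0^k}\ge\eps e^{-t},\qquad\text{and}\qquad q_i^k\le Ce^{dt},\quad\norm{r_i^k}\le Ce^{-t}\quad\text{for all }i .
\]
\end{lemma}

\begin{proof}
By the minimality of $k$, all the vectors $r_i^{k-1}$, and hence $r_0^k,\dots,r_{d-1}^k$, have norm at least $\eps e^{-t}$, while $r_d^k=r_a^{k-1}+r_b^{k-1}$ has norm less than $\eps e^{-t}$. Since $t$ is $\eps$-good, it follows that $q_d^k\ge\eps e^{dt}$. Moreover $\norm{r_a^{k-1}}\le\norm{r_d^k}+\norm{r_b^{k-1}}\le2\norm{r_b^{k-1}}$, so Lemma~\ref{lem:angles} applies to step $k-1$. Together with \eqref{eq:cramer} it gives
\[
1\ge q_d^kg_d^k\ge c_1\left(e^{-dt}q_d^k\right)\prod_{j<d}\left(e^t\norm{r_j^k}\right).
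\]
Each of the $d+1$ factors in brackets is at least $\eps$, and so each is at most $c_1^{-1}\eps^{-d}$. As $q_i^k\le q_d^k$ for all $i$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Suppose that $x$ is recurrent and that $\CC(x)$ is not contained in a hyperplane. Take $\eps\in(0,1)$ as in Definition~\ref{def:recurrent} and $C$ as in Lemma~\ref{lem:bounded}. We can fix $\tau$ such that $Ce^{-\tau}<\eps$ and such that $t,t+\tau,\dots,t+N\tau$ are all $\eps$-good for arbitrarily large $t$. For such a $t$ let $k_j\coloneqq k(t+j\tau)$.

By Lemma~\ref{lem:bounded}, for $0\le j<N$ we have $\norm{r_0^{k_{j+1}}}<\eps e^{-t-j\tau}\le\norm{r_0^{k_j}}$. The letter $1$ does not change $r_0$, hence the block $\omega_{k_0+1}\cdots\omega_{k_N}$ of the coding contains at least $N$ zeros. Its matrix $M=A_{k_0}^{-1}A_{k_N}$ thus satisfies $M^{(p)}>0$, by Proposition~\ref{prop:positive}.

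Let $D_t$ be the linear map which sends $L^{-1}(q,z)$ to $(e^{-dt}q,e^t(z-qx))$. By Lemma~\ref{lem:bounded}, the entries of $D_tA_{k_0}$ and of $D_{t+N\tau}A_{k_N}$ are bounded by $C$, and both matrices have determinant $\pm1$. The diagonal matrix $D_tD_{t+N\tau}^{-1}$ does not depend on $t$. Hence the integer matrix
\[
M=(D_tA_{k_0})^{-1}\,\big(D_tD_{t+N\tau}^{-1}\big)\,(D_{t+N\tau}A_{k_N})
\]
is bounded independently of $t$. We conclude that the coding of $x$ contains infinitely many disjoint blocks with the same matrix $M$, and that $M^{(p)}>0$.

By Birkhoff's Theorem \cite{birkhoff}, a positive matrix maps the non-negative cone to a set of finite diameter in the Hilbert projective metric and contracts this metric by a factor less than $1$, and a non-negative invertible matrix does not expand it. Therefore the images of the non-negative cone of $\Lambda^p\R^n$ under the matrices $A_k^{(p)}$ intersect in a single ray. This ray contains $\xi^\sharp$ for all $\xi\in\CC(x)$. But we assumed that $\CC(x)$ spans $\Lambda^mV_x$, which has dimension $\binom dm\ge3$, and we have reached a contradiction.
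\end{proof}

\end{document}
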